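\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[$\htop$ and the braiding of typical orbits]{Topological entropy from the braiding of typical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
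We show that the topological entropy of a smooth area-preserving diffeomorphism $\phi$ of a closed surface is determined by the way in which Lebesgue-typical orbits braid. Choose $N$ points at random, carry a suitable closed curve along with them for $n$ steps, and pull it tight in their complement. If $N/\log n\to\infty$, then its length almost surely grows at the exponential rate $\htop(\phi)$. Excluding any set of small area from the sampling changes this rate only slightly. If one periodic orbit, chosen once and for all, is added to the random points, then one may let $n\to\infty$ first and $N\to\infty$ afterwards. The area measure is not assumed to be ergodic or hyperbolic. These results prove two versions of a conjecture of Budi\v{s}i\'c and Thiffeault. The main tool is a deterministic estimate, which also shows that every sufficiently dense finite invariant set carries almost all of the entropy.
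\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This article is about where the topological entropy $\htop$ of a conservative surface diffeomorphism can be observed. Alves, Meiwes and Sohn \cite{AMS} proved that the entropy of a Hamiltonian diffeomorphism cannot be destroyed by an area-preserving deformation supported in disks of small area. Their proof locates the entropy in the braid of a periodic orbit, which is a set of area zero. Our main result says that the entropy is also present in the braid of a few orbits chosen at random with respect to area. Moreover, no set of small area is indispensable for seeing it. We first fix some notation.

Let $\Sigma$ be a closed connected surface with a Riemannian metric and an area form $\omega$ of total area $1$. All diffeomorphisms are of class $C^\infty$. They need not be isotopic to the identity. For a finite set $X\subset\Sigma$ and a closed curve $\alpha$ in $\Sigma\setminus X$, the \textbf{taut length} $\ell(\alpha;X)$ is the infimum of the lengths of the closed curves freely homotopic to $\alpha$ in $\Sigma\setminus X$. Given a diffeomorphism $\phi$, we put
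\[
\ell_n(\alpha,X):=\ell\big(\phi^n(\alpha);\phi^n(X)\big).
\]
This is the length at time $n$ of a rubber band which starts as $\alpha$ and is dragged by the orbits of the points of $X$.

\begin{TheoremX}\label{thm:A}
Let $\phi$ be an area-preserving diffeomorphism of $(\Sigma,\omega)$ with $\htop(\phi)>0$. There is a smooth simple closed curve $\alpha$ with the following property. For every $\varepsilon>0$ there exist $A,C,c>0$ such that, if $Z\subset\Sigma$ is any measurable set with $\Area(Z)<A$ and $X$ consists of $N$ points chosen independently and uniformly in $\Sigma\setminus Z$, then for every $n\ge C$ the inequality
\[
\Big|\frac1n\log \ell_n(\alpha,X)-\htop(\phi)\Big|\le\varepsilon
\]
holds with probability at least $1-Cne^{-cN}$.
\end{TheoremX}

For a sequence $(x_1,x_2,\ldots)\in\Sigma^{\mathbb N}$ we write $X_N=\{x_1,\ldots,x_N\}$. The expression ``almost every sequence'' refers to the infinite product of the area measure. Taking $Z=\varnothing$, the Borel--Cantelli lemma gives the following formula for the entropy.

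\begin{cor}\label{cor:formula}
Let $\phi$ and $\alpha$ be as in Theorem \ref{thm:A}, and let $N(n)$ be integers with $N(n)/\log n\to\infty$. Then, for almost every sequence,
\[
\htop(\phi)=\lim_{n\to\infty}\frac1n\log\ell_n\big(\alpha,X_{N(n)}\big).
\]
\end{cor}

\begin{rem}
Nothing is assumed about the ergodic properties of the area measure. In particular, its metric entropy may vanish, so that none of the chosen orbits has a positive Lyapunov exponent. The proof does use that area is invariant. For a Smale horseshoe map of the sphere, almost every orbit converges to the sink and soon stops interacting with the horseshoe. The same example shows in \cite{AMS} that the stability of entropy is a conservative phenomenon.
\end{rem}

\subsection{Braids and area-preserving diffeomorphisms}\label{sec:braids}

Suppose for a moment that $\phi$ is the time-one map of an isotopy. The trajectories of the points of $X$ up to time $n$ then form a braid, which in general does not close up. This braid determines the homotopy class of $\phi^n(\alpha)$ in the complement of $\phi^n(X)$. So $\ell_n(\alpha,X)$ can be computed from the trajectories alone, with no further knowledge of $\phi$. For this reason Thiffeault \cite{Th} proposed to measure the entropy of a fluid flow from the trajectories of tracers. By Yomdin's inequality \eqref{eq:yomdin} below, the growth rate obtained in this way is at most $\htop(\phi)$.

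\begin{question}\label{q}
Does the growth rate of the braid of $N$ random orbits approach $\htop(\phi)$ as the number $N$ and the length $n$ of the orbits increase?
\end{question}

On the basis of numerical experiments, Budi\v{s}i\'c and Thiffeault \cite{BT} conjectured a positive answer for a general class of ergodic, mixing systems. They measure loops by combinatorial coordinates, whereas we measure them by taut length, as in \cite{RSSM}. Corollary \ref{cor:formula} answers Question \ref{q} for every area-preserving diffeomorphism of positive entropy, in the regime where $N$ grows faster than $\log n$.

The regime in which $N$ is fixed while $n\to\infty$ is more delicate. There may then be infinitely many times at which all $N$ points are far from a given horseshoe, and the rubber band can slip out of it. Our second result shows that a single periodic orbit repairs this.

\begin{TheoremX}\label{thm:B}
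Let $\phi$ be an area-preserving diffeomorphism of $(\Sigma,\omega)$ with $\htop(\phi)>0$. There exist a periodic orbit $\PP$ and a smooth simple closed curve $\alpha$ disjoint from $\PP$ such that, for almost every sequence,
\[
\lim_{N\to\infty}\ \liminf_{n\to\infty}\ \frac1n\log\ell_n\big(\alpha,\PP\cup X_N\big)=\htop(\phi).
\]
\end{TheoremX}

The orbit $\PP$ does not depend on $N$. Whatever part of the entropy is missing from its braid is supplied by the random points. Elliptic islands can take over the role of $\PP$. Call a periodic orbit of saddle type \textbf{principal} if it is homoclinically related to horseshoes whose entropies come arbitrarily close to $\htop(\phi)$. Principal orbits exist whenever $\htop(\phi)>0$; see Theorem \ref{thm:katok}.

\begin{cor}\label{cor:islands}
Let $\phi$ be as in Theorem \ref{thm:B}, and let $p$ be a point of a principal orbit. Suppose that each of the four quadrants cut out by the local stable and unstable manifolds of $p$ contains Lyapunov stable periodic points arbitrarily close to $p$. Then the conclusion of Theorem \ref{thm:B} holds with $\PP$ replaced by the empty set.
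\end{cor}

\begin{rem}
We have not been able to remove $\PP$ from Theorem \ref{thm:B} in general. Question \ref{q} with $n\to\infty$ taken first, and with random points only, is therefore left open outside the setting of Corollary \ref{cor:islands}. This includes the mixing case.
\end{rem}

Theorem \ref{thm:A} is deduced from the following deterministic statement, in which area plays no role. A set is \textbf{$\delta$-dense} if it meets every open ball of radius $\delta$.

\begin{TheoremX}\label{thm:C}
Let $\phi$ be a diffeomorphism of $\Sigma$ with $\htop(\phi)>0$. There is a smooth simple closed curve $\alpha$ with the following property. For every $\varepsilon>0$ there exist $\delta>0$ and $n_0$ such that
\[
\ell_n(\alpha,X)\ge e^{n(\htop(\phi)-\varepsilon)}
\]
whenever $n\ge n_0$ and $X\subset\Sigma\setminus\alpha$ is a finite set for which $X,\phi(X),\ldots,\phi^n(X)$ are all $\delta$-dense. The same $\delta$ and $n_0$ work for all curves sufficiently $C^1$-close to $\alpha$.
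\end{TheoremX}

For a finite invariant set $\mathcal Y$, let $\Gamma_{\pi_1}(\mathcal Y,\phi)$ be the exponential growth rate of the action of $\phi$ on $\pi_1(\Sigma\setminus\mathcal Y)$. The stability results of \cite{AM,AMS} rest on the existence of \emph{some} periodic orbit for which this rate is close to $\htop(\phi)$ \cite[Theorem B.1]{AM}. Theorem \ref{thm:C} gives a uniform statement.

\begin{cor}\label{cor:dense}
Let $\phi$ be a diffeomorphism of $\Sigma$ with $\htop(\phi)>0$, and let $\varepsilon>0$. There is $\delta>0$ such that every $\delta$-dense finite invariant set $\mathcal Y$ satisfies
\[
\Gamma_{\pi_1}(\mathcal Y,\phi)\ge\htop(\phi)-\varepsilon .
\]
Moreover, $\htop(\psi)\ge\htop(\phi)-\varepsilon$ for every diffeomorphism $\psi$ isotopic to $\phi$ relative to $\mathcal Y$.
\end{cor}

Our strategy is as follows. By Katok's theorem, most of the entropy is carried by a rectangle which an iterate of $\phi$ stretches across itself many times. A curve crossing the rectangle produces exponentially many crossings, and we must show that they survive when the curve is pulled tight. We prove that they do if, at each step, finitely many fixed small disks near the rectangle contain a point of $X$. The points need not lie in the horseshoe, and different points may serve at different times. Since area is invariant, $N$ random points fail this test at a given time with probability exponentially small in $N$. To prove Theorem \ref{thm:B}, we let the crossings wait near a saddle during the bad times, where the orbit $\PP$ holds them in place.

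\subsection{Related developments}

Franks and Handel \cite{FH} used Katok's horseshoes \cite{Ka} to show that positive entropy is detected by the braid of a periodic orbit. That periodic orbits recover the whole entropy was shown by Hall \cite{Ha} for the horseshoe map and by Alves and Meiwes \cite{AM} in general. Meiwes \cite{Me} proved an analogue for three-dimensional flows. These are the closest predecessors of Theorem \ref{thm:C}, and we take from them the idea of protecting the branches of a horseshoe by punctures. In those works the punctures are specially constructed periodic orbits. Ours are arbitrary orbits, which are neither periodic nor hyperbolic. The persistence of periodic braids under perturbation is studied with Floer theory in \cite{AM,Hu,AMS,Gr}.

Braids of typical orbits were studied as a cocycle by Gambaudo and P\'ecou \cite{GP}. Averaged invariants of such braids give lower bounds for entropy; see \cite{BM,Br}. In fluid mechanics, orbits that act as obstacles to material lines are known as ghost rods \cite{GTF}. To our knowledge, it had not been proved that typical orbits recover the full entropy, in any regime of $N$ and $n$.

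The barcode entropy of \c{C}ineli, Ginzburg and G\"urel \cite{CGG} counts the intersections that cannot be removed by moving a small area, and it equals $\htop$ for Hamiltonian diffeomorphisms of surfaces. Here we count the intersections that cannot be removed without crossing a random point. This analogy motivated our results, but the proofs do not use Floer theory.

\section{Background}\label{sec:background}

Throughout, $\phi$ is a diffeomorphism of $\Sigma$ and $h:=\htop(\phi)>0$.

\subsection{Taut length}

Let $\kappa_0\ge1$ be a Lipschitz constant for $\phi^{-1}$. Directly from the definition,
\begin{equation}\label{eq:lip}
\ell_{n+1}(\alpha,X)\ge \kappa_0^{-1}\,\ell_n(\alpha,X),\qquad \ell_n(\alpha,X)\le\len(\phi^n(\alpha)).
\end{equation}
Yomdin's theorem \cite{Yo} states that, for every smooth closed curve $\alpha$,
\begin{equation}\label{eq:yomdin}
\limsup_{n\to\infty}\frac1n\log\len(\phi^n(\alpha))\le h .
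\end{equation}
This gives the upper bounds in Theorems \ref{thm:A} and \ref{thm:B}, uniformly in $X$.

\subsection{Saddles and horseshoes}\label{sec:horseshoes}

A \textbf{saddle} is a hyperbolic periodic point, or orbit, with one-dimensional stable and unstable manifolds. Two saddle orbits are \textbf{homoclinically related} if the unstable manifold of each meets the stable manifold of the other transversally at some point. This is an equivalence relation. A \textbf{horseshoe} is an infinite, transitive, locally maximal and totally disconnected hyperbolic set of saddle type. Any two of its periodic orbits are homoclinically related.

\begin{thm}[Newhouse, Katok, Buzzi--Crovisier--Sarig]\label{thm:katok}
There are horseshoes $\Lambda_0,\Lambda_1,\ldots$ with $\htop(\phi|_{\Lambda_i})\to h$, all of whose periodic orbits are homoclinically related to one another. In particular, all periodic orbits of $\Lambda_0$ are principal.
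\end{thm}

Indeed, by \cite{Ne} there is an ergodic measure of maximal entropy, and it is hyperbolic by Ruelle's inequality. By \cite{Ka} and \cite[Supplement]{KH}, it is approximated in entropy by horseshoes. These can be taken homoclinically related to the measure, and hence to each other \cite[Section 2]{BCS}.

We also use the following classical facts.

\begin{enumerate}
\item[(H1)] (Inclination lemma, \cite[Section 6.2]{KH}.) If $\OO$ and $\OO'$ are homoclinically related, then every compact arc of $W^s(\OO)$ is a $C^1$-limit of arcs of $W^s(\OO')$.
\item[(H2)] (Hartman \cite{Har}.) Every saddle $p$ has a \textbf{linear chart}. This is a $C^1$ chart onto $(-1,1)^2$, centered at $p$, in which some iterate $g=\phi^r$ is given by $g(x,y)=(\lambda x,\kappa y)$ with $0<\kappa<1<\lambda$, whenever both points lie in the square.
\item[(H3)] (\cite[Chapter 2]{BL}.) All but finitely many periodic points $p$ of a horseshoe $\Lambda$ are accumulated by $\Lambda$ from both sides in $W^s_{\rm loc}(p)$ and in $W^u_{\rm loc}(p)$. By the local product structure, $\Lambda$ then meets all four open quadrants at $p$, arbitrarily close to $p$.
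\item[(H4)] (Bowen \cite{Bo}.) A horseshoe $\Lambda$ is expansive. Finitely many open sets that meet $\Lambda$ are all visited by one periodic orbit of $\Lambda$. For every open set $U$ that meets $\Lambda$,
\[
\limsup_{m\to\infty}\frac1m\log\#\{z\in\Lambda\cap U:\phi^m(z)=z\}=\htop(\phi|_\Lambda).
\]
\end{enumerate}

The next lemma is the usual construction of the branches of a horseshoe.

\begin{lem}\label{lem:strips}
Let $q$ be a periodic point of a horseshoe $\Lambda$. Take smooth coordinates centered at $q$ whose $x$-axis and $y$-axis are $W^u_{\rm loc}(q)$ and $W^s_{\rm loc}(q)$. There is $C_0$ such that the following holds for all small $\rho>0$ and all $m$ large in terms of $\rho$. Put $Q=[-\rho,\rho]^2$. For every $z\in\Lambda\cap[-\rho/10,\rho/10]^2$ with $\phi^m(z)=z$, there is a region $V(z)\subset Q$ bounded by two disjoint $C^1$ graphs $x=\xi^\pm(y)$, with $|\xi^\pm|<\rho/2$, such that:
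\begin{enumerate}
\item $\phi^m(V(z))\subset\Int\, Q$, and $\phi^m$ maps one graph into $\{x=3\rho/4\}$ and the other into $\{x=-3\rho/4\}$;
\item $d(\phi^i(w),\phi^i(z))\le C_0\rho$ for all $w\in V(z)$ and $0\le i\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta<1$ be a hyperbolicity rate for $\Lambda$. The local invariant manifolds depend continuously on the point in the $C^1$-topology. So, for small $\rho$, the curves $W^s_{\rm loc}(z)$ and $W^u_{\rm loc}(z)$ cross $[-2\rho,2\rho]^2$ as graphs of slope at most $1/20$ over the two axes. They stay within $\rho/4$ of the axes.

The segments $\{s\}\times[-2\rho,2\rho]$ with $|s|\le3\rho/4$ are tangent to the stable cone field and cross $W^u_{\rm loc}(z)$. Apply the graph transform of $\phi^{-1}$ to them $m$ times along the orbit of $z$ \cite[Section 6.2]{KH}. The result is a continuous family of disjoint, nearly vertical graphs which cross $Q$ and lie within $O(\theta^m)$ of $W^s_{\rm loc}(z)$. Let $V(z)$ be the union of their intersections with $Q$.

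Each of these arcs is mapped by $\phi^m$ into the corresponding vertical segment, within $O(\theta^m)$ of $W^u_{\rm loc}(z)$. This gives (1). At time $i$, the stable and unstable components of the distance to the orbit of $z$ are $O(\rho\theta^i)$ and $O(\rho\theta^{m-i})$. This gives (2).
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

All arcs and all boundaries of disks in this section are piecewise $C^1$.

\subsection{Frames and steps}\label{sec:frames}

A \textbf{cross-cut} of a closed disk $Q\subset\Sigma$ is an embedded arc in $Q$ which meets $\partial Q$ exactly in its two endpoints. A \textbf{post} for a cross-cut $\sigma$ is a set $U\cup\hat\sigma\cup U'$ of the following form. The \textbf{shaft} $\hat\sigma$ is an embedded arc with $\hat\sigma\cap Q=\sigma$. The \textbf{end disks} $U$ and $U'$ are disjoint closed disks in $\Sigma\setminus Q$, and each of them meets $\hat\sigma$ exactly in one endpoint of $\hat\sigma$. Every neighbourhood of $\sigma$ contains a post for $\sigma$.

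\begin{defn}
A \textbf{frame} $F$ consists of a closed disk $Q$, two disjoint cross-cuts $L$ and $R$, and disjoint posts for $L$ and $R$. The set $Q\setminus(L\cup R)$ has three components. The one adjacent to both $L$ and $R$ is the \textbf{middle part}, and the other two are the \textbf{outer parts}. The \textbf{width} of $F$ is the distance in $\Sigma$ between its two posts.
\end{defn}

\begin{defn}\label{def:step}
Let $F$ and $F'$ be frames, with disks $Q$ and $Q'$. A \textbf{step} from $F$ to $F'$ of \textbf{duration} $m\ge1$ and \textbf{order} $k\ge1$ consists of pairwise disjoint cross-cuts
\[
\sigma_1^-,\sigma_1^+,\ldots,\sigma_k^-,\sigma_k^+
\]
in the middle part of $F$, together with posts for them. Each cross-cut separates $L$ from $R$ in $Q$, and they are listed in order from $L$ to $R$. Writing $V_i$ for the closed region of $Q$ between $\sigma_i^-$ and $\sigma_i^+$, we require:
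\begin{enumerate}
\item[(S1)] $\phi^m(V_i)\subset Q'$, and $\phi^m(\sigma_i^-)$ and $\phi^m(\sigma_i^+)$ lie in different outer parts of $F'$;
\item[(S2)] the posts of the $\sigma_i^\pm$ are disjoint from each other and from the posts of $F$, and their images under $\phi^m$ are disjoint from the posts of $F'$.
\end{enumerate}
\end{defn}

Condition (S1) is a variant of a covering relation in the sense of \cite{ZG}. If the cross-cuts satisfy (S1), then all sufficiently small posts satisfy (S2). Indeed, the posts of $F$ and $F'$ meet $Q$ and $Q'$ only along the cross-cuts of those frames.

A \textbf{chain} is a sequence of frames $F^0,\ldots,F^J$ together with a step from $F^{j-1}$ to $F^j$ for each $j=1,\ldots,J$. We write $m_j$ and $k_j$ for the duration and the order of this step, and we put $t_j=m_1+\cdots+m_j$ and $t_0=0$. A finite set $X$ \textbf{guards} the chain if, for every $j$, the set $\phi^{t_j}(X)$ meets the interior of every end disk of $F^j$ and, when $j<J$, of every end disk of the step from $F^j$ to $F^{j+1}$.

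Finally, a simple closed curve $\alpha$ \textbf{threads} a frame if it meets each of the two posts in exactly one point, where it crosses $L$, respectively $R$, and if one of the two arcs of $\alpha$ between these points lies in $Q$.

The main estimate of the paper is the following.

\begin{prop}\label{prop:main}
Suppose that $\alpha$ threads the first frame of a chain and that $X\subset\Sigma\setminus\alpha$ guards the chain. Let $w$ be the width of the last frame. Then
\[
\ell_{t_J}(\alpha,X)\ge\frac w2\,k_1k_2\cdots k_J .
\]
\end{prop}

No condition is imposed on the points of $X$ which do not lie in the end disks. They may move through the frames in any way.

\subsection{Passages in the universal cover}\label{sec:passages}

This subsection contains the proof of Proposition \ref{prop:main}.

We first move $X$ slightly, so that for every $j$ the set $\phi^{t_j}(X)$ misses the shafts of $F^j$ and of the following step. The new set $X'$ still guards the chain. If the move is small enough, then there is a $2$-Lipschitz diffeomorphism which fixes $\phi^{t_J}(\alpha)$ pointwise and takes $\phi^{t_J}(X)$ to $\phi^{t_J}(X')$. Thus $\ell_{t_J}(\alpha,X')\le2\,\ell_{t_J}(\alpha,X)$. So we may assume that the shafts are missed, provided that we prove the estimate with $w$ in place of $w/2$.

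Inside each post used at time $t_j$, choose an embedded arc which contains the shaft, has one endpoint in each end disk, and meets $\phi^{t_j}(X)$ exactly in its two endpoints. We call this arc, with its endpoints removed, a \textbf{gate}. It meets the disk $Q^j$ of $F^j$ exactly in the corresponding cross-cut.

Put $S=\Sigma\setminus X$. We transport all objects used at time $t_j$ to $S$ by $\phi^{-t_j}$, without changing their names. In particular, (S1) now says that each region $V_i$ of the $j$-th step is contained in $Q^j$. The universal cover $\tilde S$ is a plane. A lift of a gate to $\tilde S$ will be called a \textbf{line}. It is properly embedded, so it separates $\tilde S$ into two components. Two disjoint lines cut $\tilde S$ into three components, and the one between them is their \textbf{gap}. A path in $\tilde S$ lies \textbf{over} a subset of $\Sigma$ if its projection is contained in that subset.

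\begin{lem}\label{lem:tight}
Let $Q$ be the disk of a frame, and let $\mathcal G$ be a finite family of disjoint gates, each of which meets $Q$ in a single cross-cut. Let $a,b\in\tilde S$ be points which lie on no lift of a gate of $\mathcal G$ and which are joined by a path over $Q$. Then they are joined by a path over $Q$ that meets each lift of a gate of $\mathcal G$ at most once. Every lift that this path meets separates $a$ from $b$.
\end{lem}

\begin{proof}
The lifts of the gates of $\mathcal G$ form a locally finite family of disjoint lines. Among the paths over $Q$ from $a$ to $b$ that are transverse to these lines, take one with the fewest crossings. A line projects homeomorphically onto its gate, so the part of the line over $Q$ is a single arc. If the path met a line twice, then its first and last meeting points would both lie on this arc. We could then replace the piece between them by a path over $Q$ running alongside the arc. The new path would cross this line at most once and would have no new crossings with other lines, contradicting minimality. Finally, a line which is crossed exactly once separates $a$ from $b$.
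\end{proof}

A \textbf{passage at level $j$} is a pair of lines, one lifting each of the two gates of $F^j$, which are joined by a path over $Q^j$. A pair of disjoint lines is \textbf{nested} in another such pair $\{l,l'\}$ if each of its two lines is disjoint from $l\cup l'$ and separates $l$ from $l'$. In that case its gap is contained in the gap of $\{l,l'\}$, and every path from $l$ to $l'$ has a subpath joining its two lines. It follows that being nested is a transitive relation.

\begin{lem}\label{lem:onestep}
Every passage at level $j-1$ has $k_j$ passages at level $j$ nested in it, whose gaps are pairwise disjoint.
\end{lem}

\begin{proof}
Write $k=k_j$, and use the notation of Definition \ref{def:step} for the $j$-th step. Let $\{l,l'\}$ be the passage, where $l$ lifts the gate of $L$ and $l'$ lifts the gate of $R$. Let $a\in l$ and $b\in l'$ be joined by a path over $Q^{j-1}$.

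Apply Lemma \ref{lem:tight} to the $2k$ gates of the step, and let $c$ be the resulting path from $a$ to $b$. Its projection goes from $L$ to $R$ inside $Q^{j-1}$, so it meets every $\sigma_i^\pm$. Let $v_i$ be the first time at which the projection meets $\sigma_i^+$. Let $u_i$ be the last time before $v_i$ at which it meets $\sigma_i^-$. Then
\[
u_1<v_1<u_2<v_2<\cdots<u_k<v_k ,
\]
and the path $c_i=c|_{[u_i,v_i]}$ lies over $V_i$.

Let $s_i^-$ and $s_i^+$ be the lifts of the gates of the step through $c(u_i)$ and $c(v_i)$. Each of these $2k$ lines is crossed exactly once by $c$ and separates $a$ from $b$. By (S2) they are disjoint from each other and from $l\cup l'$. Hence each of them separates $l$ from $l'$, and they are ordered as they are met by $c$. Therefore the pairs $\{s_i^-,s_i^+\}$ are nested in $\{l,l'\}$ and have pairwise disjoint gaps.

Now fix $i$. By (S1), the path $c_i$ lies over $Q^j$, and its endpoints lie over different outer parts of $F^j$. Apply Lemma \ref{lem:tight} to $c_i$ and the two gates of $F^j$. The projection of the resulting path goes from one outer part to the other, so it meets both gates. The path therefore contains a subpath over $Q^j$ from a lift of one gate to a lift of the other. These two lifts form a passage $\pi_i$ at level $j$, and each of them separates the endpoints of $c_i$. By (S2) they are disjoint from $s_i^-\cup s_i^+$, so each of them separates $s_i^-$ from $s_i^+$. Thus $\pi_i$ is nested in $\{s_i^-,s_i^+\}$. By transitivity, the passages $\pi_1,\ldots,\pi_k$ are as required.
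\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The two gates of $F^0$ cut $\alpha$ into two arcs, one of which lies in $Q^0$. Parametrize $\alpha$ with period $1$, starting at an interior point of the other arc, and let $\tilde\alpha:\mathbb R\to\tilde S$ be a lift.

Since $\alpha$ crosses each gate of $F^0$ exactly once, all crossings of $\tilde\alpha$ with a given lift of one of these gates are in the same direction. Successive crossings of a separating line are in opposite directions. Hence $\tilde\alpha$ crosses each such line at most once. For every integer $M\ge1$, the path $\tilde\alpha|_{[0,M]}$ therefore runs successively through $M$ passages at level $0$. Their gaps are pairwise disjoint, and all their lines separate $\tilde\alpha(0)$ from $\tilde\alpha(M)$.

Put $K=k_1\cdots k_J$. Applying Lemma \ref{lem:onestep} repeatedly, we obtain $MK$ passages at level $J$ with pairwise disjoint gaps, each nested in one of the $M$ passages above. Every path from $\tilde\alpha(0)$ to $\tilde\alpha(M)$ contains, for each of these $MK$ passages, a subpath which joins its two lines and otherwise lies in its gap. These subpaths have disjoint interiors. After projecting to $S$ and applying $\phi^{t_J}$, each of them joins the two posts of $F^J$, and so has length at least $w$.

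Let $\beta$ be a closed curve freely homotopic to $\alpha$ in $S$. There is a smooth path $\eta$ in $S$ such that, for every $M$, the loop $\eta\beta^M\eta^{-1}$ is homotopic to $\alpha^M$ with fixed base point. Its lift starting at $\tilde\alpha(0)$ ends at $\tilde\alpha(M)$. Thus
\[
M\cdot\len\big(\phi^{t_J}(\beta)\big)+2\,\len\big(\phi^{t_J}(\eta)\big)\ge MKw .
\]
Divide by $M$, let $M\to\infty$, and take the infimum over $\beta$.
\end{proof}

\subsection{Construction of steps}\label{sec:steps}

Let $\OO$ be a saddle orbit, and let $F$ be a frame with disk $Q$.
\begin{itemize}
\item $\OO$ is an \textbf{exit} of $F$ if $W^s(\OO)$ contains a cross-cut of $Q$ which lies in the middle part, separates $L$ from $R$, and meets $\partial Q$ transversally at two smooth points of $\partial Q$.
\item $\OO$ is an \textbf{entrance} of $F$ if, for some $q\in\OO$, there is an arc of $W^u(q)$ in $\Int\,Q$ which has $q$ in its interior and has its endpoints in different outer parts.
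\end{itemize}

\begin{lem}\label{lem:transition}
If an exit of $F$ is homoclinically related to an entrance of $F'$, then there is a step of order $1$ from $F$ to $F'$.
\end{lem}

\begin{proof}
Let $\OO$ be the entrance of $F'$, with point $q$ and unstable arc $u$. By (H1), $\OO$ is also an exit of $F$. Let $\tau\subset W^s(\OO)$ be the corresponding cross-cut.

Take a linear chart at $q$ for $g=\phi^r$. Choose $i\ge0$ so that $g^{-i}(u)$ is a segment $[x_-,x_+]\times\{0\}$ of the chart, where $x_-<0<x_+$. Choose $j\ge0$ so that $\phi^j(\tau)$ lies on the stable axis of the chart.

For large $n$, the vertical lines $x=\lambda^{-n}x_\pm$ are $C^1$-close to the stable axis. Their preimages under $\phi^j$ therefore contain two cross-cuts of $Q$ close to $\tau$, one on each side of it. These bound a region $V$ such that $\phi^j(V)$ lies in the chart between the two lines. Then
\[
g^n\phi^j(V)\subset[x_-,x_+]\times[-\kappa^n,\kappa^n],
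\]
and the two cross-cuts are mapped into the two vertical sides of this rectangle. So, for large $n$, the map $g^{i+n}\phi^j$ takes $V$ into a small neighbourhood of $u$, and it takes the two cross-cuts into small neighbourhoods of the two endpoints of $u$. This is (S1).
\end{proof}

\begin{lem}\label{lem:horseshoe}
Let $\OO$ be a principal orbit, and let $\varepsilon>0$. There exist a frame $F_1$, a saddle orbit homoclinically related to $\OO$ which is both an exit and an entrance of $F_1$, and a step from $F_1$ to $F_1$ whose duration $m$ and order $k$ satisfy $\log k\ge m(h-\varepsilon)$.
\end{lem}

\begin{proof}
Take a horseshoe $\Lambda$ homoclinically related to $\OO$ with $\htop(\phi|_\Lambda)>h-\varepsilon$, and a periodic point $q\in\Lambda$. Apply Lemma \ref{lem:strips}, with $\rho$ so small that $2C_0\rho$ is an expansivity constant for $\Lambda$. Let $F_1$ have the disk $Q=[-\rho,\rho]^2$, the cross-cuts $x=\pm\rho/2$, and any disjoint posts. The two coordinate axes show that the orbit of $q$ is an exit and an entrance of $F_1$.

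By (H4), there are arbitrarily large $m$ for which $\phi^m$ has at least $e^{m(h-\varepsilon)}$ fixed points $z$ in $\Lambda\cap[-\rho/10,\rho/10]^2$. If $V(z)$ meets $V(z')$, then by Lemma \ref{lem:strips}(2) the periodic orbits of $z$ and $z'$ stay within $2C_0\rho$ of each other for all time, so $z=z'$. The regions $V(z)$ are therefore pairwise disjoint. They satisfy (S1) by Lemma \ref{lem:strips}(1).
\end{proof}

The next lemma provides the place where crossings wait in the proof of Theorem \ref{thm:B}. Unlike in the previous two lemmas, we prescribe the positions of the end disks.

\begin{lem}\label{lem:parking}
Let $p$ be a point of a saddle orbit $\OO$. Suppose that $a_1,\ldots,a_4$ are points sufficiently close to $p$, one in each of the four open quadrants at $p$. Then there exist a frame $F_0$, of which $\OO$ is both an exit and an entrance, and a step of order $1$ from $F_0$ to $F_0$, with the following property. Each of the eight end disks of the frame and of the step contains in its interior a point of the orbit of some $a_i$.
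\end{lem}

\begin{proof}
Work in a linear chart at $p$ for $g=\phi^r$. Fix $\eta>0$ with $2\lambda^2\eta<1$ and $2\kappa^{-2}\eta<1$, and assume that all $a_i$ lie in $(-\eta,\eta)^2$. Replacing each $a_i$ by a forward iterate under $g$, which lies in the same quadrant, we may assume that its first coordinate satisfies $\eta/\lambda\le|x|\le\eta$.

Let $I^-$ be the straight segment joining the two points $a_i$ with $x<0$, and let $I^+$ be the one joining the two points with $x>0$. Choose $\delta>0$ smaller than the distances from the $a_i$ to the $x$-axis, and put
\[
Q=[-2\lambda^2\eta,2\lambda^2\eta]\times[-\delta,\delta],\qquad L=I^-\cap Q,\qquad R=I^+\cap Q .
\]
Let $\Pi^\pm$ be the union of $I^\pm$ with small round disks centered at its endpoints. These are posts for $R$ and $L$, and they define $F_0$. The two axes show that $\OO$ is an exit and an entrance of $F_0$.

On $g^{-2}(I^\pm)$, $I^\pm$ and $g^2(I^\pm)$, the quantity $|x|$ takes its values in the disjoint intervals
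\[
[\lambda^{-3}\eta,\lambda^{-2}\eta],\qquad[\lambda^{-1}\eta,\eta],\qquad[\lambda\eta,\lambda^2\eta],
\]
respectively. So, if the round disks are small, the six sets $g^{-2}(\Pi^\pm)$, $\Pi^\pm$ and $g^2(\Pi^\pm)$ lie in the chart and are pairwise disjoint.

Put $\sigma^\pm=g^{-2}(I^\pm)\cap Q$, with posts $g^{-2}(\Pi^\pm)$. The region $V$ between $\sigma^-$ and $\sigma^+$ satisfies $g^4(V)\subset Q$. The arcs $g^4(\sigma^\pm)\subset g^2(I^\pm)$ lie in different outer parts. Hence (S1) and (S2) hold with duration $4r$. The interiors of the end disks contain the points $a_i$ and $g^{-2}(a_i)$.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:final}

We make the following choices once and for all. By Theorem \ref{thm:katok} and (H3), there is a point $p$ of a principal orbit $\OO\subset\Lambda_0$ which is accumulated by $\Lambda_0$ in all four quadrants. By (H4), there is a periodic orbit $\PP\subset\Lambda_0$ which contains four points $a_1,\ldots,a_4$ as in Lemma \ref{lem:parking}. Let $F_0$ be the resulting frame. We call the step from $F_0$ to itself the \textbf{waiting step}.

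Let $\alpha$ be any smooth simple closed curve which is disjoint from $\PP$ and crosses $W^s(\OO)$ transversally at some point. A small circle around $p$ will do. Near the crossing point, take coordinates in which $\alpha$ is the horizontal axis and an arc of $W^s(\OO)$ is the vertical axis. A small square, with two vertical cross-cuts on either side of the vertical axis and with short posts, is a frame $F_\alpha$. The orbit $\OO$ is an exit of $F_\alpha$. The curve $\alpha$ threads $F_\alpha$, and so does every curve sufficiently $C^1$-close to it.

Below we assume, as we may, that $0<2\varepsilon<h$.

\subsubsection{Proof of Theorem \ref{thm:C} and Corollary \ref{cor:dense}}

Apply Lemma \ref{lem:horseshoe} with $\varepsilon/2$. We obtain a frame $F_1$, of some width $w$, and a step from $F_1$ to itself with $\log k\ge m(h-\varepsilon/2)$. By Lemma \ref{lem:transition} there is a step from $F_\alpha$ to $F_1$, of some duration $m'$. These two frames and two steps have finitely many end disks. Choose $\delta>0$ so that the interior of each of them contains a ball of radius $\delta$.

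Let $n\ge m'$, and let $X$ be as in the theorem. Consider the chain made of the step from $F_\alpha$ to $F_1$, followed by $\lfloor(n-m')/m\rfloor$ copies of the step from $F_1$ to itself. Its total duration lies between $n-m$ and $n$, so $X$ guards it. Proposition \ref{prop:main} and \eqref{eq:lip} give
\[
\ell_n(\alpha,X)\ge\frac w2\,\kappa_0^{-m}\,k^{\lfloor(n-m')/m\rfloor}.
\]
The right-hand side exceeds $e^{n(h-\varepsilon)}$ for all $n\ge n_0$, where $n_0$ does not depend on $X$. We used only that $\alpha$ threads $F_\alpha$, so the estimate also holds for nearby curves. This proves Theorem \ref{thm:C}.

Now let $\mathcal Y$ be a $\delta$-dense finite invariant set. Perturb $\alpha$ so that it misses $\mathcal Y$. Then $\ell_n(\alpha,\mathcal Y)\ge e^{n(h-\varepsilon)}$ for all $n\ge n_0$. Taut length in $\Sigma\setminus\mathcal Y$ is bounded by a constant times word length in $\pi_1(\Sigma\setminus\mathcal Y)$, so $\Gamma_{\pi_1}(\mathcal Y,\phi)\ge h-\varepsilon$. If $\psi$ is isotopic to $\phi$ relative to $\mathcal Y$, then $\psi^n(\alpha)$ is homotopic to $\phi^n(\alpha)$ in $\Sigma\setminus\mathcal Y$. Hence $\len(\psi^n(\alpha))\ge\ell_n(\alpha,\mathcal Y)$, and Yomdin's inequality for $\psi$ gives $\htop(\psi)\ge h-\varepsilon$. This proves Corollary \ref{cor:dense}.\qed

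\subsubsection{Proof of Theorem \ref{thm:A}}

Take $\delta$ and $n_0$ from Theorem \ref{thm:C}. Choose open balls $B_1,\ldots,B_s$ such that every set meeting all of them is $\delta$-dense. Let $a$ be the least of their areas, and put $A=a/2$.

Let $\Area(Z)<A$, and let $x$ be uniformly distributed in $\Sigma\setminus Z$. Since $\phi$ preserves area, for all $t$ and $i$ the probability that $\phi^t(x)\in B_i$ equals
\[
\frac{\Area\big(B_i\setminus\phi^t(Z)\big)}{1-\Area(Z)}\ge\frac a2 .
\]
The $N$ points of $X$ are independent. So the probability that one of the sets $X,\phi(X),\ldots,\phi^n(X)$ fails to be $\delta$-dense is at most $s(n+1)(1-a/2)^N$. Almost surely $X$ misses $\alpha$. Outside these exceptional events, Theorem \ref{thm:C} gives $\frac1n\log\ell_n(\alpha,X)\ge h-\varepsilon$ for $n\ge n_0$.

By \eqref{eq:lip} and \eqref{eq:yomdin}, there is $n_1$ such that $\frac1n\log\ell_n(\alpha,X)\le h+\varepsilon$ for all $n\ge n_1$ and all $X$. The theorem follows with $C=\max\{2s,n_0,n_1\}$ and $c=a/2$.\qed

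\subsubsection{Proof of Theorem \ref{thm:B}}

By \eqref{eq:lip} and \eqref{eq:yomdin}, it suffices to prove the lower bound. Fix $\varepsilon$, and take $F_1$, $m$ and $k$ from Lemma \ref{lem:horseshoe}. Lemma \ref{lem:transition} provides steps
\[
F_\alpha\to F_0,\qquad F_0\to F_1,\qquad F_1\to F_0 .
\]
Let $m_\alpha$ be the duration of the first of these, and let $m_0$ be the duration of the waiting step.

A \textbf{tour} is the chain made of the step $F_0\to F_1$, followed by $j$ copies of the step $F_1\to F_1$, followed by the step $F_1\to F_0$. Let $M$ be its total duration. The product of its orders is $k^j$, and $M-jm$ does not depend on $j$. We fix $j$ so large that
\begin{equation}\label{eq:tour}
\log k^j\ge M(h-2\varepsilon).
\end{equation}

Let $\UU$ be the finite family of all end disks of these frames and steps, and let $a>0$ be the least of their areas. Call a time $t\ge0$ \textbf{bad} for $X_N$ if $\phi^t(X_N)$ misses the interior of some disk of $\UU$, and \textbf{good} otherwise. Let $b_N(n)$ be the number of bad times in $[0,n]$. Apply Birkhoff's theorem to the diagonal action of $\phi$ on $\Sigma^N$. It shows that $d_N=\lim_n b_N(n)/n$ exists almost surely, and that its expectation is the probability that the time $0$ is bad. This probability is at most $|\UU|(1-a)^N$, which is summable in $N$. Hence, for almost every sequence, $d_N\to0$ and the time $0$ is good for all large $N$. Moreover, almost surely no $x_i$ lies on $\alpha$.

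Fix such a sequence and such an $N$, and put $X=\PP\cup X_N$. We build an infinite chain. It begins with the step $F_\alpha\to F_0$. Suppose that it has reached the frame $F_0$ at time $t$.
\begin{itemize}
\item If all the times $t,t+1,\ldots,t+M$ are good, we append a tour.
\item Otherwise, we append a waiting step.
\end{itemize}
The set $X$ guards every finite part of this chain. Indeed, by Lemma \ref{lem:parking} the invariant set $\PP$ meets the interiors of the end disks of $F_0$ and of the waiting step at all times. All other end disks are needed only at good times, when they are met by the orbits of the random points.

Let $n\ge m_\alpha$. Stop the chain after the last tour or waiting step which ends by time $n$, or after its first step if there is none. It then ends at the frame $F_0$, at a time between $n-M-m_0$ and $n$. Let $T$ be the number of tours and $W$ the number of waiting steps in it. The waiting steps begin at distinct times, and each begins at most $M$ units before a bad time. Thus $W\le(M+1)\,b_N(n+M)$, and
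\begin{equation}\label{eq:count}
TM\ge n-M-m_0-m_\alpha-m_0(M+1)\,b_N(n+M).
\end{equation}
Let $w_0$ be the width of $F_0$. Proposition \ref{prop:main}, \eqref{eq:lip} and \eqref{eq:tour} give
\[
\ell_n(\alpha,X)\ge\frac{w_0}2\,\kappa_0^{-M-m_0}\,e^{TM(h-2\varepsilon)} .
\]
Together with \eqref{eq:count}, this yields
\[
\liminf_{n\to\infty}\frac1n\log\ell_n(\alpha,\PP\cup X_N)\ge(h-2\varepsilon)\big(1-m_0(M+1)\,d_N\big).
\]
The numbers $m_0$ and $M$ do not depend on $N$, so the right-hand side tends to $h-2\varepsilon$ as $N\to\infty$. The orbit $\PP$ and the curve $\alpha$ were chosen before $\varepsilon$. Letting $\varepsilon\to0$ along a sequence completes the proof.\qed

\subsubsection{Proof of Corollary \ref{cor:islands}}

Let $\OO$ be the orbit of the given point $p$, and choose $\alpha$ and $F_\alpha$ for this orbit as above. Apply Lemma \ref{lem:parking} to four Lyapunov stable periodic points $a_1,\ldots,a_4$. In the proof of Theorem \ref{thm:B}, the orbit $\PP$ served only to meet the interiors of the eight end disks of that lemma at all times $t\ge0$. We show that, almost surely, $X_N$ does this for all large $N$.

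Let $U$ be one of the eight disks. Its interior contains a Lyapunov stable periodic point, of some period $r$. This point has an open neighbourhood $U_0$ with $\phi^{ri}(U_0)\subset\Int\,U$ for all $i\ge0$. Almost every sequence has a term in each of the open sets $\phi^{-s}(U_0)$ with $0\le s<r$. A point of $\phi^{-s}(U_0)$ lies in $\Int\,U$ at all times $t=s+ri$. So, once $X_N$ contains these terms, $\phi^t(X_N)$ meets $\Int\,U$ for every $t\ge0$. The rest of the proof of Theorem \ref{thm:B} applies with $X=X_N$.\qed

\end{document}
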